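\documentclass[preprint,aps,12pt,notitlepage,nofootinbib,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ga}{g_{a\gamma\gamma}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\ang}[1]{\langle #1\rangle}
\begin{document}

\title{Searching for GeV axion-like particles with one tagged electron\\
at future electron-positron colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose to search for a photon-coupled axion-like particle (ALP) at the
FCC-ee and CEPC in light-by-light (LBL) scattering with one electron tagged at
large momentum transfer $Q^2$. Relative to the signal, the LBL continuum then
falls as $(Q^2+M_a^2)^{-2}$ up to logarithms, and double Compton scattering is
suppressed exponentially in the diphoton rapidity. From analytic leading-order
rates and a parametrized detector we obtain expected 95\% C.L. sensitivities
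$\ga\simeq(1.9\text{--}2.6)\times10^{-3}$ TeV$^{-1}$ for $M_a=2$--8 GeV at
either collider. They are at least 70 times stronger than the earlier
projections with two tagged electrons, and about 1.7 to 5 times stronger than
the best published projection for a purely photonic coupling.
\end{abstract}
\maketitle

\section{Introduction}

The Peccei-Quinn solution of the strong CP problem
\cite{PQ} is the best known source of a light pseudoscalar, and many other
broken global symmetries leave similar states. For these axion-like particles
(ALPs), the mass $M_a$ and the photon coupling $\ga$ are separate parameters
\cite{Bauer}. Masses of a few GeV remain poorly tested. The recent searches by
Belle II \cite{BelleII} and LHCb \cite{LHCb} reach only about 0.1 and
0.3 TeV$^{-1}$.

Zhang, Yue, Guo and Yang \cite{Zhang} pointed out that the FCC-ee and CEPC can
probe $M_a=2$--8 GeV through light-by-light (LBL) scattering,
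$e^+e^-\to e^+e^-\gamma\gamma$. With both leptons detected, they found bounds of
0.05--0.4 TeV$^{-1}$ on $f^{-1}=\ga/4$. Rebello Teles, d'Enterria, Gon\c{c}alves
and Martins \cite{Teles} gained much by leaving both leptons undetected. For the
$Z$-pole run of the FCC-ee they obtain $\ga=1.63\times10^{-2}$ TeV$^{-1}$ at
1 GeV and $3.73\times10^{-3}$ TeV$^{-1}$ at 10 GeV. To our knowledge this is the
strongest published projection in this range for an ALP coupled only to photons.
The process $e^+e^-\to\gamma a$ reaches a few times $10^{-3}$ TeV$^{-1}$ when it
proceeds through the $Z$ resonance, which needs an $a\gamma Z$ coupling, and
about $10^{-2}$ TeV$^{-1}$ away from the resonance \cite{Polesello,Alimena}.

The untagged search is limited by $10^6$--$10^8$ continuum events under the
peak. Here we show that tagging exactly one lepton selects a region where the
signal is still sizable and the background is between a small fraction of an
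event and a few hundred events. Several of the ingredients are known. Single
tagging is the standard way to measure meson transition form factors
\cite{Budnev,CLEO}, and the subprocess $e\gamma\to ea$ has been studied for $ep$
colliders \cite{Yue}. The closest work is that of Acanfora, Franceschini,
Mastroddi and Redigolo \cite{Acanfora}. They showed by simulation that the
separation between photons and leptons discriminates strongly against radiative
Bhabha scattering in double-tagged events at Belle II. We take the basic QED
amplitudes from Refs.~\cite{BK,GTW}. What we add is the single-tag selection,
the analytic treatment of its tree and loop backgrounds, and the resulting reach.

Section~\ref{sec:signal} gives the signal rate. Section~\ref{sec:fcc} derives
the backgrounds and the FCC-ee sensitivity, and Sec.~\ref{sec:cepc} turns to the
CEPC. The scope of the result is discussed in Sec.~\ref{sec:end}. All numbers
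follow from the displayed formulas; no events have been generated.

\section{Effective coupling of the ALP and single-tagged LBL scattering}
\label{sec:signal}

We use the interaction and width
\begin{equation}
\mathcal L=-\frac{g}{4}\,aF_{\mu\nu}\tilde F^{\mu\nu},\qquad
\Gamma_a=\frac{g^2M_a^3}{64\pi},\qquad g\equiv\ga ,
\end{equation}
with $\mathrm{Br}(a\to\gamma\gamma)=1$. Consider
$e^-(p_1)\,e^+(p_2)\to e^-(p_1')\,e^+(p_2')\,\gamma(k_1)\gamma(k_2)$, with $p_1$
along the positive beam axis. The electron is tagged. The positron acquires only
a small transverse momentum $q_T$ and supplies a quasi-real photon $k_0=xp_2$.
The mirror configuration doubles all rates. With $K=k_1+k_2$, $m^2=K^2$ and
$Q^2=-(p_1-p_1')^2$, define
\begin{gather}
y=\frac{Q^2+m^2}{xs},\qquad \tau=xy,\qquad \lambda=\frac{y}{x\bar y},\qquad
r=\frac{m^2}{Q^2},\nonumber\\
z=\frac{p_1\cdot k_1}{p_1\cdot K},\qquad
\zeta=\frac{p_2\cdot k_1}{p_2\cdot K}.
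\end{gather}
A bar means $\bar x=1-x$, and so on. The invariants of the $e\gamma$ collision
are $\hat s=xs$ and $|\hat u|=\bar y\hat s$. The tagged electron and the two
photons determine all these variables, as well as $q_T$. For $r\ll1$ one has
$\lambda=e^{2Y}$, where $Y$ is the diphoton rapidity.

Table~\ref{tab:cuts} lists the basic cuts. For $q_T<\epsilon\sqrt{\tau s}$ the
photon flux \cite{Budnev} is $(\alpha/2\pi)\,\phi\,dx/x$, where
\begin{equation}
\phi=(1+\bar x^2)\Big(L_s+\ln\frac yx\Big)-2\bar x,\qquad
L_s=\ln\frac{\epsilon^2s}{m_e^2}.
\end{equation}
The spin-averaged squared amplitude for $e\gamma\to ea$ is
\begin{equation}
\overline{|\mathcal M_a|^2}=\frac{e^2g^2(\hat s^2+\hat u^2)}{4Q^2}.
\label{eq:Ma}
\end{equation}
Since $d\hat\sigma/dQ^2=\overline{|\mathcal M_a|^2}/16\pi\hat s^2$ and
$dQ^2/Q^2=(1+r)\,dy/y$, the two tags together give
\begin{equation}
d\sigma_a=\frac{\alpha^2g^2}{16\pi}(1+r)\,d\nu,\qquad
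d\nu=\phi\,(1+\bar y^2)\frac{dx}{x}\frac{dy}{y}.
\label{eq:sig}
\end{equation}
The pointlike coupling thus gives a comparable rate in every interval of
$\ln Q^2$.

\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{ll}
Missing transverse momentum & $q_T<\epsilon\sqrt{Q^2+m^2}$, \ $\epsilon=0.02$\\
Production variables & $x<0.8$, \ $y>0.02\,x$\\
Decay variables & $0.2<z<0.8$, \ $0.1<\zeta<0.9$
\end{tabular}
\end{ruledtabular}
\caption{Basic cuts, the same at all energies.}
\label{tab:cuts}
\end{table}

To find the acceptance $A$ of the decay cuts, go to the ALP rest frame, where
the decay is isotropic. The $z$ cut removes two caps of half-angle $\arccos0.6$
around the axis of $p_1$. The $\zeta$ cut removes two caps of half-angle
$\arccos0.8$ around the axis of $p_2$. The angle $\psi$ between the axes obeys
$\tan^2(\psi/2)=r/\bar y$. For $\psi<0.284$ the small caps lie inside the large
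ones. A further rotation by $d\psi$ makes each small cap sweep a solid angle
$1.2\,d\psi$. Therefore
\begin{equation}
A\ge\max\Big\{0.4,\ 0.6-\frac{0.6}{\pi}\max(\psi-0.284,\,0)\Big\}
\ge0.58\cos^2\frac\psi2 .
\end{equation}
Moreover $(1+r)\cos^2(\psi/2)=1/(1+m^2/|\hat u|)$. We neglect terms of order
$m^2/\hat s$, which amount to a few percent at most after integration, and use
the resulting lower bound
\begin{equation}
\sigma_S=0.58\,\frac{\alpha^2g^2}{16\pi}\,I_S,\qquad I_S=\int d\nu .
\label{eq:S}
\end{equation}

An $a\gamma Z$ coupling cannot cancel this signal. Exchange of a $Z$ on the
tagged line multiplies the two chiral amplitudes by $1+\xi g_{L,R}$, with $\xi$
real, $g_L=s_w^2-\frac12$ and $g_R=s_w^2$. The mean square of these factors is
at least $(g_L-g_R)^2/[2(g_L^2+g_R^2)]=0.99$.

\section{Prospects for detecting ALPs at the FCC-ee}
\label{sec:fcc}

We consider three irreducible backgrounds. In each of them the ALP is replaced
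by two identical photons, which multiplies the phase space by
$dm^2dz/32\pi^2$, or by $dm^2d\zeta/32\pi^2$, with the azimuth averaged.

\medskip\noindent\textit{Double Compton scattering.}
Crossing the massless $e^+e^-\to3\gamma$ result \cite{BK} gives, for
$e\gamma\to e\gamma\gamma$,
\begin{equation}
\overline{|\mathcal M_C|^2}=e^6Q^2\,
\frac{\sum_{i=0}^2a_ib_i(a_i^2+b_i^2)}{\prod_{i=0}^2a_ib_i},\qquad
a_i=p_1\cdot k_i,\quad b_i=p_1'\cdot k_i .
\end{equation}
In the diphoton frame, $p_1$ and $p_1'$ are separated by an angle $\chi$ with
$\sin^2(\chi/2)=Q^2m^2/[(\hat s-Q^2)(\hat s-m^2)]$. The term linear in $\chi$
vanishes on azimuthal averaging. Up to order $m^2/\hat s$ we may therefore put
$(2a_0,2b_0)=(\hat s,|\hat u|)$, $(2a_1,2b_1)=z(|\hat u|,\hat s)$ and
$(2a_2,2b_2)=\bar z(|\hat u|,\hat s)$. Dividing by Eq.~\eqref{eq:Ma},
\begin{equation}
\frac{d\sigma_C}{d\sigma_a}=\frac{8\alpha^2}{g^2s^2}\,
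\frac{\lambda^2}{(1+r)^2}\,h(z)\,dz\,dm^2,\qquad
h(z)=\frac{1+z^4+\bar z^4}{z^2\bar z^2},
\label{eq:C}
\end{equation}
with $\int_{0.2}^{0.8}h\,dz=16.2$. The ratio falls as $e^{4Y}$ when the photons
move into the hemisphere opposite to the tag. For $e^+e^-\to\gamma a$ at small
mass, the same calculation gives $4/\sin^2\theta\ge4$ in place of
$\lambda/(1+r)$. Events with $\lambda<0.4$ are thus at least a hundred times
purer at tree level than three-photon events at any angle.

\medskip\noindent\textit{The LBL continuum.}
We need the fermion loop for $\gamma^*\gamma\to\gamma\gamma$. Treating all
fermions except the top quark as massless, its overall factor is $8\alpha^2N$,
with $N=\sum N_ce_f^4=116/27$. In this paragraph only, label the three real
photons $1,2,3$, all outgoing with total momentum $q$, and set
$(u,v,w)=(s_{12},s_{13},s_{23})/q^2$. For helicities $(+--)$, the one-loop
current contracted with $\langle5|\gamma^\mu|6]$ is proportional to
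(Eq.~(4.2) and Appendix A of Ref.~\cite{GTW})
\begin{equation}
\frac{\ang{23}}{\ang{12}\ang{13}[23]}\Big\{\ang{25}\ang{35}[56]\,H
-\frac{\ang{23}}{w}\big(uG\,\ang{25}[26]-vG'\ang{35}[36]\big)\Big\}.
\label{eq:GTW}
\end{equation}
A prime denotes $u\leftrightarrow v$, and
\begin{align}
H&=u\Big(\frac1{\bar u}-\frac2w\Big)\ln u+v\Big(\frac1{\bar v}-\frac2w\Big)\ln v
-\frac{u\bar u+v\bar v}{w^2}R,\nonumber\\
G&=\frac v{\bar v}+\frac{2v+w}{w}\ln u
+\frac v{\bar v}\Big(\frac1{\bar v}+\frac{2v+w}{w}\Big)\ln v
+\frac{v^2+\bar u^2}{w^2}R,\\
R&=\Li(\bar u)+\Li(\bar v)+\ln u\ln v-\pi^2/6.\nonumber
\end{align}
For $u<0$, $R=\ln u\,\ln(v/\bar u)-\Li(u)+\Li(\bar v)$ with
$\ln u=\ln|u|+i\pi$. The $(+++)$ current is proportional to
$\varepsilon^{\mu k_1k_2k_3}/(\ang{12}\ang{23}\ang{31})$. In the same
normalization it gives two transverse amplitudes of modulus one and no
longitudinal amplitude.

Let $j$ be the incoming real photon, and put $d=2q\cdot k_j$ in units $q^2=1$.
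The three polarizations of the virtual photon are obtained by replacing
$|5\rangle[6|$ in Eq.~\eqref{eq:GTW} with $|j\rangle\langle j|q/d$,
$\,q|j][j|/d$ and $(q-2k_j/d)/\sqrt2$, using $\ang{35}[56]=\langle3|q|6]$. The
longitudinal amplitudes reduce to the function
\begin{equation}
F=\frac1{\bar v}+\frac{\ln v}{\bar v^2}
+\frac1w\Big(\ln u+\frac{v\ln v}{\bar v}\Big)+\frac{vR}{w^2}.
\end{equation}
After azimuthal averaging the rate is proportional to
$\sigma_T+\epsilon_L\sigma_L$, with $\epsilon_L=2\bar y/(1+\bar y^2)\le1$. We
overestimate it by setting $\epsilon_L=1$. The squared amplitudes then sum to
\begin{align}
W_1&=\frac{|H+uG+vG'|^2+|wH+uG+vG'|^2}{(1+r)^2}+4r\zeta\bar\zeta\,|F-F'|^2,
\nonumber\\
W_3&=\Big|\frac{uG}{1+r}\Big|^2+\Big|H+\frac{uG}{1+r}\Big|^2
+4r\zeta\bar\zeta\,|F|^2 .
\end{align}
Here $W_1$ refers to $j=1$, where $w=-r$ and $u=(1+r)\zeta$, and $W_3$ to $j=3$,
where $u=-r$ and $v=(1+r)\zeta$. Including $j=2$ and the parity conjugates, the
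full sum is $2W$, with
\begin{equation}
W=2+W_1(\zeta)+W_3(\zeta)+W_3(\bar\zeta).
\end{equation}
The corresponding sum for $\gamma^*\gamma\to a$ is $g^2(Q^2+m^2)^2/2$. Hence
\begin{equation}
\frac{d\sigma_{\rm LBL}}{d\sigma_a}
=\frac{8\alpha^4N^2}{\pi^2g^2}\,\frac{W\,d\zeta\,dm^2}{(Q^2+m^2)^2}.
\label{eq:L}
\end{equation}
The interference with double Compton scattering is odd in the charge of the
tagged lepton and cancels between the two tags.

For $r\to\infty$ these expressions reduce to the on-shell amplitudes
\cite{Bern}, which fixes their normalization. For $r\to0$,
\begin{equation}
W_1\to\Big(1+\frac{\ln\zeta}{\bar\zeta}+\frac{\ln\bar\zeta}{\zeta}\Big)^2,\qquad
W_3\to\frac{\zeta^2}{\bar\zeta^2}
\big|(1+\ln r+i\pi)\ln\zeta+\Li(\bar\zeta)\big|^2 .
\end{equation}
The amplitude grows only logarithmically with $Q^2$, as is known from the
diphoton distribution amplitude \cite{GDA}. The average $\overline W$ over
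$0.1<\zeta<0.9$ tends to $15.5+0.24\ln r+0.96\ln^2r$. The full expressions give
$\overline W=16.1$ at $r=1/4$ and $15.6$ at $r=1$. For $r\le1$ we use the
interpolation $16+\ln^2r$, which lies above all three results. Omitting the $z$
cut can only increase this background, so it enters through
\begin{equation}
\Omega(r)=0.8\,(1+r)(16+\ln^2r).
\end{equation}

\medskip\noindent\textit{Tree graphs without the quasi-real photon pole.}
These are suppressed by $\epsilon^2$, but they matter because
Eqs.~\eqref{eq:C} and \eqref{eq:L} are so small. We evaluate the two enhanced
classes at $q_T=0$ and for parallel photons, $k_1=zK$ and $k_2=\bar zK$. Emission
of photon $i$ from an outgoing fermion of momentum $p$ multiplies $\bar u(p)$ by
$e(\beta_i+\Sigma_i)$, where
$\beta_i=p\cdot\varepsilon_i/p\cdot k_i$ and
$\Sigma_i=\slashed\varepsilon_i\slashed K/(2p\cdot K)$. Emission of both photons,
summed over their order, multiplies it by
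\begin{equation}
e^2\Big(\beta_1\beta_2+\beta_1\Sigma_2+\beta_2\Sigma_1
-\frac{\varepsilon_1\cdot\varepsilon_2}{p\cdot K}\Big).
\label{eq:rule}
\end{equation}
The rules for the other legs follow by crossing.

In the first class both photons come from the untagged line, for which
$p_2'=\bar xp_2$. In the gauge $p_2\cdot\varepsilon_i=0$ all $\beta_i$ vanish,
and the current of this line is
\begin{equation}
J^\mu=-2e^2\,\varepsilon_1\cdot\varepsilon_2\,
\frac{(xp_2+K)^\mu}{\sqrt{\bar x}\;p_2\cdot K},\qquad
2p_2\cdot K=\frac{Q^2}{x}.
\end{equation}
It is conserved, since it is orthogonal to $xp_2-K$. The electron current
$j^\mu$ satisfies $j\cdot K=x\,j\cdot p_2$ and $|j\cdot p_2|^2=s^2\bar y$. This
gives the first term of Eq.~\eqref{eq:F} below.

The second class is annihilation with two final-state photons, which is resonant
at the $Z$ pole. Call the outgoing momenta $a=p_1'$ and $b=p_2'$, so that
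$(s_{ab},s_{aK},s_{bK})=s(\bar x\bar y,\,x,\,\bar xy)$. Let $z_\pm$ be the
fraction of $K$ carried by photons of helicity $\pm$. Up to a phase,
Eq.~\eqref{eq:rule} gives
\begin{gather}
J^\mu=\frac{2e^2s_{ab}}{z\bar z\,s_{aK}s_{bK}}
\Big(\langle a'|\gamma^\mu|b']
+z_+z_-\frac{s_{aK}+s_{bK}}{s_{ab}}\langle a|\gamma^\mu|b]\Big),\\
\langle a'|=\langle a|+z_-\frac{[Kb]}{[ab]}\langle K|,\qquad
|b']=|b]+z_+\frac{\ang{Ka}}{\ang{ba}}|K].\nonumber
\end{gather}
Write the modulus of the propagator times the couplings as $e^2c/s$. Contraction
with the initial current gives
$|\mathcal M|=4e^4c\,n\sqrt{\bar y/\bar x}/(z\bar zQ^2)$. Here
$n=1-z_+^2y-z_-^2x$ if the two lines have equal chirality, and $n=z_+^2xy$
otherwise. The squares of these two values add to at most one. On the $Z$ peak
the root mean square of $c_{LL}$ and $c_{RR}$ is 14, and $c_{LR}$ is smaller. The
two classes therefore contribute at most
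\begin{equation}
\overline{|\mathcal M_F|^2}=\frac{128\,e^8\,\bar y}{\bar x\,Q^4}
\Big(\frac{x^2}{y^2}+\frac{c^2}{4z^2\bar z^2}\Big),\qquad c=14 .
\label{eq:F}
\end{equation}
This is integrated with the positron phase space $dx\,dq_T^2/(16\pi^2\bar x)$.

We have not computed the remaining pole-free graphs, which have one photon from
each line or initial-state radiation before annihilation, nor their interference
terms. By power counting they resemble the second term of Eq.~\eqref{eq:F} with
$c$ of order one, outside a narrow band of radiative return to the $Z$. As an
allowance for them we keep $c=14$ at every energy, although $c<2$ in the runs at
160 GeV and above.

\medskip\noindent\textit{Improved cuts and event yields.}
In a window of width $\Delta$ in $m^2$, the three backgrounds add up to
\begin{equation}
\sigma_B=\frac{\alpha^4\Delta}{2\pi s^2}
\Big(16.2\,I_C+\frac{\alpha^2N^2}{\pi^2}\,\Omega\,I_L+8\epsilon^2I_F\Big),
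\label{eq:B}
\end{equation}
where
\begin{equation}
I_C=\int\lambda^2d\nu,\qquad I_L=\int\frac{d\nu}{\tau^2},\qquad
I_F=\int\frac{dx\,dy}{xy}\,\frac{2\bar y}{\bar x^2}
\Big(0.6\,\frac{x^2}{y^2}+639\Big).
\end{equation}
The last constant is $(c^2/4)\int_{0.2}^{0.8}dz/(z\bar z)^2$.
Equations~\eqref{eq:C} and \eqref{eq:L} suggest the nested regions
$\mathcal R_j=\{\tau>\tau_j,\ \lambda<\lambda_j\}$ of Table~\ref{tab:int}. Bin
$j$ is $\mathcal R_j$ with $\mathcal R_{j-1}$ removed. Since the weight
$\tau^{-2}$ favors the lower edge of a bin, we take for $\Omega$ the larger of
its values at $\tau=\tau_j$ and $\tau=2\tau_j$.

\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Bin & $\tau_j$ & $\lambda_j$ & $I_S$ & $I_C$ & $I_L$ & $I_F$\\ \hline
1 & 0.032 & 0.4 & 26.6 & 1.58 & $1.09\times10^4$ & $0.90\times10^4$\\
2 & 0.016 & 0.8 & 56.3 & 11.4 & $8.5\times10^4$ & $1.05\times10^4$\\
3 & 0.008 & 1.6 & 90.1 & 65.7 & $5.2\times10^5$ & $1.18\times10^4$
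\end{tabular}
\end{ruledtabular}
\caption{Improved cuts and the integrals over each bin, evaluated by low-order
quadrature for $L_s=16.36$ ($\sqrt s=91.2$ GeV). At 160, 240 and 365 GeV we
multiply them by $L_s/16.36=1.07$, 1.12 and 1.17, which slightly underestimates
the growth of the flux.}
\label{tab:int}
\end{table}

Bin 3 is not used at the $Z$ pole. For $M_a=10$ GeV we also drop bin 2 at the $Z$
pole and bin 3 at 160 GeV. The remaining events have $r\le1$ and lie inside the
detector. For the electron, $e^{2\eta}=\bar ys/Q^2$ gives $|\eta|<2.6$. For each
photon, $y/(8x)\le e^{2\eta}\le4.5\lambda$ gives $|\eta|<3$, the coverage assumed
in Ref.~\cite{Teles}. The photon energies exceed 1.7 GeV. Their opening angle
exceeds the 20 mrad required in Refs.~\cite{Polesello,Alimena}.

We adopt the IDEA crystal calorimeter \cite{Polesello}, with
$\sigma_E/E=3\%/\sqrt E\oplus0.5\%$ and
$\sigma_\theta=(1.5/\sqrt E\oplus0.33)$ mrad, for $E$ in GeV. Propagating these
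errors through $m^2=2E_1E_2(1-\cos\theta_{12})$ and averaging over the accepted
energy sharing gives, in GeV units,
\begin{equation}
\sigma_m^2\simeq m^2\Big(\frac{1.04\times10^{-3}}{E_a}+1.25\times10^{-5}
+\frac{\ell^2}{D^2}\Big)+2.25\times10^{-6}E_a+5.4\times10^{-8}E_a^2 .
\end{equation}
The term in $\ell=E_a/(M_a\Gamma_a)$ describes the smearing of the opening angle
by the ALP flight, for a calorimeter at $D=2$ m. It matters only near 2 GeV, and
we evaluate it at $g=1.8\times10^{-3}$ TeV$^{-1}$, just below our best limit. We
use the typical value $E_a=\sqrt s/4$ and a window of $\pm1.65\sigma_m$ around the
mean reconstructed mass. It holds 90\% of the signal and has
$\Delta=6.6M_a\sigma_m$. A further efficiency of 0.85 is assumed for both signal
and background, to cover reconstruction, radiation and the resolution on $q_T$.

Table~\ref{tab:yields} gives the yields for $\alpha=1/137$ and the FCC-ee
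luminosities used in Ref.~\cite{Alimena}. Since $\sigma_B\propto s^{-2}$ while
$\sigma_S$ is nearly constant, the runs at high energy compete with the much
larger $Z$ sample.

\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & & & \multicolumn{5}{c}{$B$ for $M_a$ (GeV)}\\
Run & Bin & $S$ & 2 & 4 & 6 & 8 & 10\\ \hline
91.2 GeV, 205 ab$^{-1}$ & 1 & 3.99 & 12.9 & 29.5 & 62 & 107 & 172\\
 & 2 & 8.45 & 65 & 145 & 308 & 617 & --\\ \hline
160 GeV, 19.2 ab$^{-1}$ & 1 & 0.40 & 0.22 & 0.31 & 0.59 & 0.99 & 1.5\\
 & 2 & 0.85 & 1.1 & 1.5 & 2.9 & 4.9 & 7.3\\
 & 3 & 1.36 & 5.9 & 7.9 & 15 & 27 & --\\ \hline
240 GeV, 10.8 ab$^{-1}$ & 1 & 0.24 & 0.04 & 0.04 & 0.07 & 0.11 & 0.17\\
 & 2 & 0.50 & 0.21 & 0.20 & 0.35 & 0.56 & 0.81\\
 & 3 & 0.80 & 1.1 & 1.0 & 1.8 & 2.9 & 4.3\\ \hline
365 GeV, 2.7 ab$^{-1}$ & 1 & 0.062 & 0.003 & 0.002 & 0.004 & 0.006 & 0.008\\
 & 2 & 0.13 & 0.017 & 0.013 & 0.020 & 0.030 & 0.041\\
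 & 3 & 0.21 & 0.09 & 0.07 & 0.10 & 0.15 & 0.21
\end{tabular}
\end{ruledtabular}
\caption{Expected signal and background events at the FCC-ee, from
Eqs.~\eqref{eq:S} and \eqref{eq:B}. The signal is for
$\ga=2\times10^{-3}$ TeV$^{-1}$ and scales as $\ga^2$.}
\label{tab:yields}
\end{table}

\medskip\noindent\textit{Sensitivity.}
Like Refs.~\cite{Teles,Alimena}, we quote the asymptotic expected
$\mathrm{CL}_s$ limit \cite{Cowan}. At 95\% C.L. it is the solution of
\begin{equation}
q_A\equiv2\sum_{\rm runs,\,bins}\Big[S-B\ln\Big(1+\frac SB\Big)\Big]=3.84 .
\label{eq:q}
\end{equation}
The results are in Table~\ref{tab:reach}.

Some bins contain few events, so we also apply a criterion that needs no
asymptotics. Let $\Lambda$ be the likelihood ratio of signal plus background to
background alone. On the set $\Lambda\le\Lambda_{\rm obs}$, the first
probability is at most $\Lambda_{\rm obs}$ times the second, so
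$\mathrm{CL}_s\le\Lambda_{\rm obs}$. Without a signal, the mean of $-2\ln\Lambda$
is exactly $q_A$. An experiment with this mean outcome therefore excludes the
signal whenever $q_A\ge2\ln20=5.99$. This stricter condition raises our limits by
about 15\%.

\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{lccccc}
$M_a$ (GeV) & 2 & 4 & 6 & 8 & 10\\ \hline
One tag, FCC-ee & 1.9 & 2.0 & 2.3 & 2.6 & 2.9\\
One tag, CEPC & 2.0 & 2.1 & 2.3 & 2.5 & 2.8\\
No tag, FCC-ee $Z$ pole \cite{Teles} & (10) & (6.7) & (5.2) & (4.3) & 3.73\\
Two tags \cite{Zhang} & \multicolumn{4}{c}{200--1600} &
\end{tabular}
\end{ruledtabular}
\caption{Expected 95\% C.L. limits on $\ga$ in units of $10^{-3}$ TeV$^{-1}$.
Entries in parentheses are our power-law interpolation between the 1 and 10 GeV
points in Table II of Ref.~\cite{Teles}.}
\label{tab:reach}
\end{table}

Every single-tag limit lies below the 10 GeV value of Ref.~\cite{Teles}, whose
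sensitivity worsens toward smaller masses. The gain is about a factor of 5 at
2 GeV, 3 at 4 GeV and 1.7 at 8 GeV. The untagged search would profit little from
the other runs, which add 16\% to its luminosity.

Part of this gain comes from mass resolution, because Ref.~\cite{Teles} used a
fiber calorimeter and wide mass windows. Scaling its background to
$\pm1.65\sigma_m$ windows in the crystal calorimeter would give roughly
$8\times10^{-3}$ TeV$^{-1}$ at 1 GeV and $2\times10^{-3}$ TeV$^{-1}$ at 10 GeV.
Against such an upgraded untagged search, the single tag would still be better
below about 7 GeV, and by a factor close to three at 2 GeV.

\section{Prospects for detecting ALPs at the CEPC}
\label{sec:cepc}

For the CEPC we keep the same cuts and assume the same detector performance. We
take 100, 6.9, 21.6 and 1.0 ab$^{-1}$ for the four runs, following the 50 MW
scenario of Ref.~\cite{CEPC}, and neglect the difference between 360 and 365 GeV.
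The four blocks of Table~\ref{tab:yields} are then multiplied by 0.49, 0.36, 2.0
and 0.37. Equation~\eqref{eq:q} gives the second row of Table~\ref{tab:reach}.

The CEPC matches the FCC-ee with only half of its $Z$ sample. The reason is its
longer run at 240 GeV, which has little background and supplies 60--80\% of $q_A$.
Even the 5 ab$^{-1}$ at 240 GeV assumed in Ref.~\cite{Zhang} would by itself reach
$(4\text{--}5)\times10^{-3}$ TeV$^{-1}$ for $M_a=2$--8 GeV. This is more than 40
times stronger than the double-tag result with the same data set.

\section{Conclusions and discussions}
\label{sec:end}

The cross section for a pointlike ALP falls slowly with the virtuality of the
photon that produces it, while that of the LBL continuum falls quickly. Photons
emitted far in rapidity from the tagged electron are also rarely produced by
tree-level QED. Equations~\eqref{eq:C} and \eqref{eq:L} make both statements
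quantitative. Together they allow the FCC-ee and CEPC to probe
$\ga\simeq(1.9\text{--}2.6)\times10^{-3}$ TeV$^{-1}$ for $M_a=2$--8 GeV. The search
needs neither an $a\gamma Z$ coupling nor a displaced vertex.

These are statistical projections at leading order. The loop is computed with
free massless fermions, the pole-free tree graphs are treated approximately, and
the mass resolution is taken at a typical ALP energy. As in
Refs.~\cite{Teles,Alimena}, reducible backgrounds and systematic errors are not
included. Merged $\pi^0$ decays and photon conversions that imitate a tag call
for a detector simulation. The limits depend only mildly on the size of the
background. By Eq.~\eqref{eq:q}, doubling it weakens them by 15\%, and
multiplying it by ten weakens them by a factor of about 1.6. The limits do not
apply at the $\eta_c$ and $\chi_c$ peaks between 2.9 and 3.7 GeV, which must be
modeled separately.

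We claim no improvement for models with a sizable $a\gamma Z$ coupling, where
$Z\to\gamma a$ can be as sensitive or more so \cite{Polesello,Alimena}. In those
models the single-tag search adds a bound on $\ga$ that holds for any value of
that coupling.

\end{document}
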